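# Non-Local Hydrodynamics of the Dyson Exclusion Process at Arbitrary Temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider an exclusion process on a ring with logarithmic repulsion at inverse temperature $\beta$ and a constant driving field $E$. For $\beta=2$ and $E=0$ this is the symmetric Dyson exclusion process, whose hydrodynamics is known through its free-fermion structure. We prove the hydrodynamic limit for every $\beta>0$, every $E$ and every initial profile. Under Eulerian scaling the density converges to the unique solution, in the viscosity sense, of
$$
\partial_t\rho+\partial_x J\big(\rho,\;E+\beta\pi\mathcal H\rho\big)=0 ,
$$
where $\mathcal H$ is the Hilbert transform. Here $J(\rho,F)$ is the thermodynamic limit of the stationary current in a field $F$, which we construct as a monotone function of $F$. For $F>0$ and $0<\rho<1$ we show that $0<J\le \frac1\pi\sin(\pi\rho)\sinh(F/2)$, with equality exactly when $\beta=2$. Thus the gas is not pinned at any positive temperature, and every profile relaxes on the ballistic time scale.

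## 1 Introduction

A lattice gas with one conserved quantity is expected to obey a closed continuity equation $\partial_t\rho+\partial_xj=0$ on large scales. For short-range interactions each small region has time to reach a stationary state, and the current is determined by the local density and its gradient [1]. For reversible dynamics these local states are Gibbs measures, and proofs of the hydrodynamic limit rely on their mixing properties [2].

A logarithmic interaction changes this picture in two ways. Distant particles exert a force of order one, so the current depends on the whole density profile. This force also drives each small region far from equilibrium, even when the dynamics as a whole is reversible. The relevant local states are then non-equilibrium steady states, which are generally unknown.

In the symmetric Dyson exclusion process (SDEP) [3,4], the second difficulty is removed by a mapping to free fermions. Zahra, Dubail and Schütz [5] conjectured that its macroscopic current is
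$$
j=\tfrac1\pi\sin(\pi\rho)\sinh(\pi\mathcal H\rho). \tag{1}
$$
Offret [6] proved the corresponding hydrodynamic limit for the jump chain of the SDEP, using its Schur eigenfunctions. The limit shape of a melting block was derived from an exact determinantal formula in [7]. These methods require the coefficient of the logarithm to be exactly $\beta=2$.

In this work we prove that non-local Eulerian hydrodynamics holds at every temperature and in any constant field. We replace exact solvability by monotonicity of the height function. The main obstacle is that the jump rates are unbounded, reaching order $L^{\beta/2}$ at the edge of a macroscopic block. We overcome it with a concentration inequality that needs no bound on the rates and costs only a small shift of the field.

For $\beta\neq2$ we have no closed formula for $J$, and we do not exclude jumps of $J$ at countably many nonzero fields. The hydrodynamic limit is proved whether or not such jumps occur.

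Section 2 introduces the model and the basic estimates. In Sec. 3 we state and prove the hydrodynamic limit and compare it with earlier work. Section 4 treats the current and the relaxation of the density. Uniqueness for the limiting equation is proved in the Appendix.

## 2 The Dyson exclusion process at inverse temperature β

### 2.1 Definition of the process

Take $N$ particles at sites $k_1,\dots,k_N$ of the ring $\mathbb Z_L$, with occupation numbers $\eta_x\in\{0,1\}$ and energy
$$
V=-\beta\sum_{i<j}\log\Big|\sin\frac{\pi(k_j-k_i)}{L}\Big| .
$$
In a field $F$, a particle jumps by $\pm1$ to an empty site with rate $\frac12\exp[\frac12(\pm F-\Delta V)]$. The SDEP is the case $\beta=2$, $F=0$. The rates across the bond $(x,x+1)$, called bond $x$, are
$$
c_x^\pm=\tfrac12\chi_x^\pm e^{\pm(F+\beta S_x)/2},\qquad
S_x=\sum_{q\ne x,x+1}\eta_q\log\frac{\sin(\pi(q-x-1)/L)}{\sin(\pi(q-x)/L)}, \tag{2}
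$$
where $\chi^+_x=\eta_x(1-\eta_{x+1})$ and $\chi^-_x=(1-\eta_x)\eta_{x+1}$. We write $j_{L,N}(F)$ for the stationary current through a bond.

Every configuration satisfies the known sum rule [4]
$$
\sum_x\chi_x^\pm e^{\pm S_x}=\sigma_{L,N}:=\frac{\sin(\pi N/L)}{\sin(\pi/L)} . \tag{3}
$$
Indeed, $\prod_{i<j}\sin(\pi(k_j-k_i)/L)$ is proportional to $\det(e^{ip_mk_j})$ with $p_m=\frac{2\pi}L(m-\frac{N+1}2)$. Summing over the shifts $k_i\to k_i\pm1$ multiplies this determinant by $\sum_me^{\pm ip_m}=\sigma_{L,N}$.

Throughout, $\beta>0$ is fixed. The constants $c,C>0$ never depend on the ring size.

### 2.2 The height function

Define $h:\mathbb Z\to\mathbb Z$ by $h(x-1)-h(x)=\eta_x$. A right jump across bond $x$ raises $h$ by one on $x+L\mathbb Z$, and a left jump lowers it. The function
$$
\varphi(x)=h(x)+Nx/L
$$
is $L$-periodic. Put
$$
Af(x)=\sum_{y\ge2}K(y)\,[f(x+y)+f(x-y)-2f(x)],\qquad K(y)=-\log(1-y^{-2})>0 .
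$$
Note that $\sum_{y\ge q}K(y)=\log\frac q{q-1}$ and $Ah=A\varphi$.

Suppose $\chi^\pm_x=1$. By Euler's product for the sine, $S_x$ is the symmetric sum of $\eta_q\log\frac{q-x-1}{q-x}$ over $q\in\mathbb Z\setminus\{x,x+1\}$, with the periodic images of the jumping particle removed. Summation by parts turns the full sum into $Ah(x)\mp\log2$. The images contribute $\pm\log\frac{\sin(\pi/L)}{\pi/L}$. Hence $S_x=Ah(x)\mp a_L$ and
$$
c_x^\pm=\tfrac12e^{-\beta a_L/2}\,\chi_x^\pm\,e^{\pm(F+\beta Ah(x))/2},\qquad
a_L=\log\frac{2\sin(\pi/L)}{\pi/L}=\log 2+O(L^{-2}). \tag{4}
$$
Comparing increments under one jump also gives $V=Q(\varphi)+\text{const}$ at fixed $N$, where
$$
Q(\varphi)=-\frac\beta2\sum_{x\in\mathbb Z_L}\varphi(x)A\varphi(x)=\frac\beta2\sum_{x\in\mathbb Z_L}\sum_{y\ge2}K(y)[\varphi(x+y)-\varphi(x)]^2 . \tag{5}
$$

Reflection gives $j_{L,N}(-F)=-j_{L,N}(F)$. The particle–hole map $h\mapsto-h-x$ sends $(N,F)$ to $(L-N,-F)$ and reverses the order of heights. Each upper bound on heights below therefore has a matching lower bound.

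### 2.3 Some consequences of monotonicity

Attach to each bond and each sign an independent Poisson process of unit intensity, with points $(t,U)\in(0,\infty)^2$. We call these processes clocks. At such a point, $h(x)$ changes by $\pm1$ if $U\le c_x^\pm(h)$.

**Lemma 1.** *Two processes with the same $L,N,F$ and the same clocks preserve the order $h\le h'$. This remains true if the lower process has its up-rates decreased and its down-rates increased, possibly depending on time and configuration, and symmetrically for the upper process. In particular, $j_{L,N}(F)$ and $e^{-F/2}j_{L,N}(F)$ are nondecreasing in $F$.*

*Proof.* The order can only break at a site where $h(x)=h'(x)$. There $\chi^+_x(h)\le\chi^+_x(h')$, $\chi^-_x(h)\ge\chi^-_x(h')$ and $Ah(x)\le Ah'(x)$, so (4) prevents it. For the last assertion, multiplying all rates by $e^{-F/2}$ makes the up-rates independent of $F$ and leaves the down-rates decreasing in $F$. ∎

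Although the rates are unbounded, the interface crosses a smooth barrier only at bounded speed.

**Lemma 2.** *Let $\Phi:\mathbb Z\to\mathbb R$, with $\Phi(x)+Nx/L$ being $L$-periodic and $F+\beta A\Phi\le B$. If $h_0\le\Phi$, then with probability at least $1-Le^{-\tau}$ we have $h_t\le\Phi+C\tau$ for all $t\le\tau$. Here $C$ depends only on $\beta$ and $B$.*

*Proof.* Put $\xi=h-\Phi$ and $\kappa=\beta\log2$. The weights $p(y)=K(|y|)/(2\log2)$, $|y|\ge2$, sum to one. By (4) and Jensen's inequality,
$$
c_x^+e^{\kappa\xi(x)}\le C\exp\Big(\sum_yp(y)\kappa\xi(x+y)\Big)\le C\sum_yp(y)e^{\kappa\xi(x+y)} .
$$
The generator applied to $Z=\sum_{x\in\mathbb Z_L}e^{\kappa\xi(x)}$ is thus at most $CZ$. So $e^{-Ct}Z_t$ is a positive supermartingale with $Z_0\le L$, and the maximal inequality gives the claim. ∎

The next lemma is the concentration inequality.

**Lemma 3.** *Start from the flat state $h_0(x)=\lfloor-Nx/L\rfloor$. For all $t\ge0$, all $x$ and $0<\theta\le1$,*
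$$
\mathbb E_F\,e^{\pm\theta\varphi_t(x)}\le e^3L\,\exp\big(\pm\theta t\,j_{L,N}(F\pm4\theta)\big). \tag{6}
$$

*Proof.* Tilt the path measure by $e^{\theta\varphi_t(x)}$. The result is a Doob transform [8]. At time $s$ the rate of $h\to h'$ is multiplied by $w_s(h')/w_s(h)$, where $w_s(h)=\mathbb E_F[e^{\theta\varphi_t(x)}\mid h_s=h]$.

By Lemma 1, $w_s$ is nondecreasing, and $w_s(h+1)=e^\theta w_s(h)$. The multiplier therefore lies in $[1,e^\theta]$ for up-moves and in $[e^{-\theta},1]$ for down-moves. By Lemma 1 again, the tilted process lies below the untilted process with field $F+2\theta$.

The function $\Lambda(\theta)=\log\mathbb E_Fe^{\theta\varphi_t(x)}$ is convex, and $\Lambda'(\theta)$ is the tilted mean. Hence
$$
\Lambda(\theta)\le\theta\Lambda'(\theta)\le\theta\,\mathbb E_{F+2\theta}\,\varphi_t(x).
$$
Put $m(F)=\mathbb E_F\varphi_t(0)$. The translate $h_0(x+\cdot)+\lfloor Nx/L\rfloor$ lies between $h_0-1$ and $h_0$, so $|\mathbb E_F\varphi_t(x)-m(F)|\le1$. Treating the negative tilt in the same way, we get
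$$
\mathbb E_Fe^{\pm\theta\varphi_t(x)}\le e^{\theta\pm\theta m(F\pm2\theta)} . \tag{7}
$$
Summing over $x$ and using Jensen's inequality gives
$$
\mathbb E_F\max\varphi_t\le m(F+2\theta)+1+\frac{\log L}\theta,\qquad
\mathbb E_F\min\varphi_t\ge m(F-2\theta)-1-\frac{\log L}\theta .
$$

Every height function satisfies $h_0+\lceil\min\varphi\rceil\le h\le h_0+\lceil\max\varphi\rceil$. Restart from these flat states at times $t,2t,\dots$, and use $\mathbb E_F\varphi_s(0)/s\to j_{L,N}(F)$ as $s\to\infty$. This gives
$$
\mathbb E_F\min\varphi_t\le t\,j_{L,N}(F)\le\mathbb E_F\max\varphi_t+1 .
$$
The last two displays, taken at the fields $F\pm4\theta$, yield
$$
\pm m(F\pm2\theta)\le\pm t\,j_{L,N}(F\pm4\theta)+2+\theta^{-1}\log L .
$$
Inserting this in (7) proves (6). ∎

## 3 Hydrodynamics

Let $J^+(\rho,F)$ and $J^-(\rho,F)$ be the upper and lower limits of $j_{L,N}(F')$ as $L\to\infty$, $N/L\to\rho$ and $F'\to F$. Both are nondecreasing in $F$. By construction, $J^+$ is upper semicontinuous and $J^-$ is lower semicontinuous.

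The bound (16), proved independently in Sec. 4.1, shows that they are finite and vanish when $F=0$ or $\rho\in\{0,1\}$. We set $J^\pm=0$ for $\rho\notin[0,1]$.

**Theorem 1.** *Let $\alpha=1/(8\beta+24)$. For every $B$ there are $C,\delta_0>0$ such that*
$$
j_{L,N}(F)\le j_{\ell,n}(F+C\delta^\alpha)+C\delta^\alpha \tag{8}
$$
*whenever $|F|\le B$ and $\max(1/L,\,1/\ell,\,|N/L-n/\ell|)\le\delta\le\delta_0$. Consequently,*
$$
J^+(\rho,F)\le J^-(\rho,F')\qquad\text{for }F<F'. \tag{9}
$$

Thus $J^\pm(\rho,\cdot)$ are the right and left limits of one monotone function $J(\rho,\cdot)$. The stationary currents converge to $J$ wherever $J^+=J^-$, which for each $\rho$ excludes at most countably many fields.

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\mathcal H\rho(x)=\mathrm{p.v.}\int_0^1\rho(z)\cot(\pi(x-z))\,dz$. Write a density of mean $\bar\rho$ as $\rho=\bar\rho-\partial_xu$ with $u$ periodic. For smooth $u$,
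$$
\pi\mathcal H\rho(x)=Iu(x):=\int_0^\infty\frac{u(x+y)+u(x-y)-2u(x)}{y^2}\,dy .
$$
The integrated form of the equation in the abstract is therefore
$$
\partial_tu=J(\bar\rho-\partial_xu,\;E+\beta Iu). \tag{10}
$$

A *viscosity solution* of (10) is a continuous function $u$ on $\mathbb T\times[0,\infty)$, 1-Lipschitz in $x$, with the following property. Let $f$ be smooth, and let $u-f$ attain its maximum over a slab $\mathbb T\times(t_1,t_2)$ at some point. Then at that point
$$
\partial_tf\le J^+(\bar\rho-\partial_xf,\;E+\beta If). \tag{11}
$$
At a minimum, the reverse inequality holds with $J^-$. Smooth solutions with $0\le\rho\le1$ are viscosity solutions, because $J$ is monotone in the field.

**Theorem 2.** *Let $\beta>0$ and $E\in\mathbb R$. Take initial configurations on $\mathbb Z_L$ whose empirical measures converge weakly to $\rho_0(x)dx$, where $\rho_0:\mathbb T\to[0,1]$ is measurable with mean $\bar\rho$.*

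*Then (10) has a viscosity solution with $u(x,0)=\int_0^x(\bar\rho-\rho_0)$, and all such solutions have the same density $\rho=\bar\rho-\partial_xu$. For the process with field $E$, every continuous $f$ and every $T$, almost surely*
$$
\lim_{L\to\infty}\ \sup_{t\le T}\Big|\frac1L\sum_{x\in\mathbb Z_L}f(x/L)\,\eta_x(Lt)-\int_{\mathbb T}f(x)\rho(x,t)\,dx\Big|=0 .
$$

*If $J^+(\bar\rho,E)=J^-(\bar\rho,E)$, in particular if $E=0$, then $u$ itself is unique. In that case the net number of particles crossing bond $\lfloor Lx\rfloor$ up to time $Lt$, divided by $L$, converges almost surely and locally uniformly to $u(x,t)-u(x,0)$.*

### 3.1 Replacing distant particles by a constant field

Both theorems follow from one comparison. For a mesoscopic time, a locally flat interface moves like a flat interface on another ring, in a field that accounts for the distant particles.

For a large time $\tau$ put
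$$
R=\tau^2,\qquad W=\tau^k,\qquad k=2\beta+6,\qquad \theta=\tau^{-1/2}.
$$
Split $A=A^<+A^>$ according to $y\le R$ or $y>R$.

**Lemma 4.** *Fix $B$ and let $\tau\ge\tau_0(\beta,B)$. Let $3W\le L,\ell\le\exp(\tau^{1/8})$ and $|F|,|F'|\le B$. Suppose that $\Phi(x)+Nx/L$ is $L$-periodic, that $|A\Phi|\le B$, and that for $|x|\le W$*
$$
|\Phi(x)-\Phi(0)+nx/\ell|\le2,\qquad F+\beta A^>\Phi(x)\le F' .
$$
*If the process with parameters $(L,N,F)$ starts below $\Phi$, then with probability at least $1-\exp(-\tau^{1/5})$,*
$$
h_\tau(0)\le\Phi(0)+\tau\,j_{\ell,n}(F'+5\theta)+\tau^{3/4}.
$$

*Proof.* After an integer shift, assume $0\le\Phi(0)<1$. Let $h'$ have parameters $(\ell,n,F'+\theta)$ and start from $\lfloor-nx/\ell\rfloor+4$. Then $h_0\le h_0'$ in the window $|x|\le W$. Give the two processes the same clocks in the window and independent clocks on all other bonds.

By Lemma 2, outside an event of probability $(L+2\ell)e^{-\tau}$,
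$$
h_t(x)\le\Phi(x)+C\tau,\qquad|h'_t(x)+nx/\ell|\le C\tau\qquad(x\in\mathbb Z,\ t\le\tau).
$$
We assume these bounds from now on. At a site of the window with $h(x)=h'(x)$ we also have $h(x)\ge\Phi(x)-C\tau$. Since $\sum_{y>R}K(y)\le C/R$, at such a site
$$
F+\beta A^>h(x)\le F'+C/\tau,\qquad F'+\theta+\beta A^>h'(x)\ge F'+\theta-C/\tau .
$$
This has two consequences.

(i) If also $h\le h'$ within distance $R$ of $x$, then $c_x^+(h)\le c_x^+(h')$ and $c_x^-(h)\ge c_x^-(h')$. The margin $\theta$ absorbs both $C/\tau$ and $a_L-a_\ell=O(W^{-2})$.

(ii) In any case, $c_x^+(h)$ and $c_x^-(h')$ are at most $\Gamma:=CR^\beta$. Indeed, a second difference of step $y$ of a height function is at most $y$ in absolute value, so $|A^<h|,|A^<h'|\le2\log R$.

Call $x$ *violated* when $h(x)>h'(x)$. By (ii), the first violation of a site in the window requires a clock point there with $U\le\Gamma$. By (i), it also requires an earlier violation within distance $R$.

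Put $m=\lfloor W/R\rfloor$. A violation at $0$ by time $\tau$ thus produces $m$ distinct sites $0=x_0,x_1,\dots,x_{m-1}$ with $|x_{i+1}-x_i|\le R$, carrying such clock points at decreasing times. The probability that such a chain exists is at most
$$
\frac{(3R)^m(2\Gamma\tau)^m}{m!}\le\Big(\frac{C\tau^{2\beta+3}}m\Big)^m\le e^{-m},
$$
because $m=\lfloor\tau^{2\beta+4}\rfloor$.

If there is no chain, then $h_\tau(0)\le h'_\tau(0)$. By Lemma 3 and Markov's inequality, $h'_\tau(0)$ exceeds the stated bound with probability at most $C\ell\exp(-\tau^{1/4})$. ∎

### 3.2 Thermodynamic limit of the stationary current

*Proof of Theorem 1.* Suppose first that $L,\ell$ are as in Lemma 4 and $|N/L-n/\ell|\le2/W$. Apply the lemma to the flat initial state, with $\Phi(x)=-Nx/L$ and $F'=F$. By Lemma 3 we also have $h_\tau(0)\ge\tau j_{L,N}(F-4\theta)-\tau^{3/4}$ with probability close to one. The two events intersect, so after renaming the field,
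$$
j_{L,N}(F)\le j_{\ell,n}(F+9\tau^{-1/2})+2\tau^{-1/4}. \tag{12}
$$
The hypotheses of (12) are symmetric in the two rings.

In general, put $L_0=\lfloor1/\delta\rfloor$ and $L_{i+1}=\min(L_i^2,L)$, stopping when $L$ is reached. Give each ring the particle number whose density is closest to $N/L$. Then (12) applies between $L_i$ and $L_{i+1}$ with $\tau_i=(L_i/3)^{1/k}$, and $\sum_i\tau_i^{-1/4}\le C\delta^\alpha$.

Build the same chain from $L_0$ to $\ell$. The two rings of size $L_0$ have densities within $2/L_0$, so (12) connects them as well. Composing these inequalities gives (8). Letting $\delta\to0$ gives (9). ∎

### 3.3 Derivation of the hydrodynamic equation

Normalize $h_0(0)=0$ and set $u_L(x,t)=L^{-1}\varphi_{Lt}(Lx)$, interpolated linearly in $x\in\mathbb T$. This function is 1-Lipschitz in $x$, and $u_L(\cdot,0)\to u(\cdot,0)$ uniformly. We now take $\tau=L^{1/(3k+6)}$.

**Lemma 5.** *For each $M$ there is a sequence $\epsilon_L\to0$ with the following property for large $L$. Suppose $\|f\|_{C^3(\mathbb T)}\le M$, $b\in\mathbb R$, and $u_L(\cdot,0)\le f+b$ at the lattice points. Then, with probability at least $1-L^{-4}$, at every lattice point $x$*
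$$
u_L(x,\tau/L)\le f(x)+b+\frac\tau L\Big[j_{L,n(x)}\big(E+\beta If(x)+\epsilon_L\big)+\epsilon_L\Big], \tag{13}
$$
*where $n(x)$ is an integer in $[0,L]$ closest to $N-Lf'(x)$.*

*Proof.* Put $\Phi(y)=L(f(y/L)+b)-Ny/L$. Since $y^2K(y)\to1$, Riemann sums give $A\Phi(y)=If(y/L)+o(1)$ uniformly. Also $A^<\Phi=O(R/L)$.

Fix a site $y=Lx$ and put $p=N/L-f'(x)$. If $-1/W\le p\le1+1/W$, apply Lemma 4 centered at $y$, with $\ell=L$, $n=n(x)$ and $F'=E+\beta If(x)+o(1)$. Its flatness hypothesis holds because $W^2/L\to0$.

Otherwise $n(x)\in\{0,L\}$ and the current in (13) is zero. Put $W'=\lceil\tau^2W\rceil=\lceil L^{1/3}\rceil$. If $p<-1/W$, Lemma 2 gives
$$
h_\tau(y)\le h_\tau(y-W')\le\Phi(y-W')+C\tau\le\Phi(y)-\tau^2+1+C\tau\le\Phi(y).
$$
If $p>1+1/W$, use $h_\tau(y)\le h_\tau(y+W')+W'$ in the same way. A union bound over $y$ finishes the proof. ∎

*Proof of Theorem 2.* We first establish compactness. Given $\epsilon>0$, mollify $u_L(\cdot,s)$ on scale $\epsilon$ and shift it by $\pm\epsilon$. This gives upper and lower barriers with $|A\Phi|\le C_\epsilon$. By Lemma 2, conditionally on the past,
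$$
\sup_{s\le t\le s+\delta}\|u_L(\cdot,t)-u_L(\cdot,s)\|_\infty\le3\epsilon+C_\epsilon\delta
$$
with probability at least $1-2Le^{-\delta L}$. Apply this for $s\in\delta\mathbb N$ and rational $\epsilon,\delta$. By Borel–Cantelli and Arzelà–Ascoli, almost surely every subsequence of $(u_L)$ has a further subsequence converging locally uniformly to a continuous function.

Next let $\mathcal D$ be the countable set of polynomials in $t$, $\cos2\pi x$ and $\sin2\pi x$ with rational coefficients. For $f\in\mathcal D$, apply Lemma 5 at each time $t\in(\tau/L)\mathbb N$, conditionally on the past, with $b$ the lattice maximum of $u_L(\cdot,t)-f(\cdot,t)$. Almost surely, for every $f\in\mathcal D$ and every $T$, all these inequalities hold up to time $T$ once $L$ is large. The same is true of the matching lower bounds.

Fix such a realization and a subsequential limit $u$. Let $f\in\mathcal D$, and suppose that all maximizers of $u-f$ on $\mathbb T\times[t_1,t_2]$ have $t_1<t<t_2$. Let $(x_L,t_L)$ maximize $u_L-f$ on the space-time grid in this slab. Along a subsequence these points converge to a maximizer of $u-f$. Inequality (13) for the step ending at $t_L$ gives
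$$
\frac{f(x_L,t_L)-f(x_L,t_L-\tau/L)}{\tau/L}\le j_{L,n(x_L)}\big(E+\beta If(x_L,t_L)+o(1)\big)+o(1).
$$
Hence (11) holds at that maximizer.

For a general smooth $f$, make the maximum strict by an arbitrarily small smooth perturbation and approximate in $C^2$ by elements of $\mathcal D$. The maximizers converge, $I$ is continuous on $C^2$, and $J^+$ is upper semicontinuous. So (11) holds for $f$. The inequality at minima follows by symmetry.

Every subsequential limit is therefore a viscosity solution. By the Proposition in the Appendix, all these solutions have the same spatial derivative, and they coincide if $J^+(\bar\rho,E)=J^-(\bar\rho,E)$. The occupation numbers equal $N/L-\partial_xu_L$, so the stated convergences follow. ∎

### 3.4 Relation to other works

At $\beta=2$ the sum rule (3) gives $\sum_x(c_x^+-c_x^-)=\sigma_{L,N}\sinh(F/2)$ in every configuration. Therefore
$$
J(\rho,F)=\tfrac1\pi\sin(\pi\rho)\sinh(F/2)\qquad(\beta=2). \tag{14}
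$$
For $E=0$, Theorem 2 then recovers the current (1) conjectured in [5] and established in [6]. Ref. [6] also proves regularity and exponential relaxation at this special point, which we do not obtain for general $\beta$. Huang [9] treats a different deformation of non-intersecting walks. It lives on shifted lattices and retains an exact structure related to Jack polynomials.

Equations of the form (10), with an implicitly defined flux, arise in the homogenization of deterministic dislocation dynamics [10,11]. There a periodic potential can pin the particles, in contrast with Theorem 3 below. Viscosity solutions for the continuous Dyson gas on the circle are studied in [12].

The use of ordered height functions in hydrodynamic limits follows work on finite-range growth models such as [13]. The passage from a one-step estimate to a viscosity solution is the method of Barles and Souganidis [14]. Lemmas 2–4 supply the additional control needed here for unbounded rates, infinite range, and the existence of the limiting current.

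## 4 Stationary current and relaxation of the density profile

The symmetries of Sec. 2.2 give $J^+(\rho,F)=-J^-(\rho,-F)=J^+(1-\rho,F)$. We now show that the limiting equation is nontrivial at every temperature, and that the free-fermion current is the largest possible.

**Theorem 3.** *For $\beta>0$, $0<\rho<1$ and $F>0$,*
$$
0<J^-(\rho,F)\le J^+(\rho,F)\le\tfrac1\pi\sin(\pi\rho)\sinh(F/2).
$$
*The last inequality is strict if and only if $\beta\ne2$. Inequality (9) is strict for $0<\rho<1$. In Theorem 2, $\rho(\cdot,t)$ converges weakly to $\bar\rho$ as $t\to\infty$.*

An *edge* $e=(\eta\to\eta')$ will mean an allowed right jump, and $S_e$ is the value of $S_x$ on its bond. For a probability measure $\mu$, let $f_e^+$ and $f_e^-$ be the forward and backward probability fluxes along $e$.

### 4.1 The free-fermion current is maximal

Let $\mu$ be the stationary measure at field $F>0$. Put
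$$
m_e=\sqrt{\mu(\eta)\mu(\eta')},\qquad\lambda_e=\tfrac12\log\frac{\mu(\eta')}{\mu(\eta)},\qquad z_0=\frac F2,\qquad z_e=z_0+\frac\beta2S_e-\lambda_e .
$$
Then $f_e^\pm=\frac12m_ee^{\pm z_e}$, so $Lj_{L,N}=\sum_em_e\sinh z_e$. The quantity $z_e-z_0$ is the increment of $-\frac12(V+\log\mu)$ along $e$. Stationarity therefore gives $\sum_em_e(z_e-z_0)\sinh z_e=0$.

Define
$$
G(z)=(z-z_0)\sinh z-\tanh z_0\,(\sinh z-\sinh z_0).
$$
We have $G(z_0)=0$ and $G'(z)=\cosh z\,(z-z_0+\tanh z-\tanh z_0)$. So $G$ is positive and increasing away from $z_0$. The stationarity relation and the sum rule (3) become
$$
Lj_{L,N}=\sinh z_0\sum_em_e-\coth z_0\sum_em_eG(z_e),\qquad\sum_em_e\cosh(S_e-\lambda_e)=\sigma_{L,N}. \tag{15}
$$
Since the current is odd and nondecreasing in $F$, this proves
$$
|j_{L,N}(F)|\le L^{-1}\sigma_{L,N}\sinh(|F|/2). \tag{16}
$$
Equality holds at $\beta=2$, as seen in Sec. 3.4.

Now let $\beta\neq2$. Suppose that (16) is asymptotically an equality along a sequence with limiting density in $(0,1)$ and positive limiting field. By (15),
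$$
\sum_em_e[\cosh(S_e-\lambda_e)-1]=o(L),\qquad\sum_em_eG(z_e)=o(L).
$$
Fix $0<\epsilon\le1$, and call an edge *neutral* if $|S_e|,|\lambda_e|\le\epsilon$. Since $\beta\ne2$, on any other edge at least one of $S_e-\lambda_e$ and $\frac\beta2S_e-\lambda_e$ is bounded away from zero. The other edges thus have total $m$-weight $o(L)$, and
$$
\sum_{e\text{ not neutral}}\mu(\eta)e^{S_e}\le2\sum_{e\text{ not neutral}}m_e\cosh(S_e-\lambda_e)=o(L). \tag{17}
$$

By (3) and (17), the mean number of neutral edges leaving $\eta$ is at least $c_0L$ for large $L$, with $c_0\in(0,1)$ independent of $\epsilon$. Put $y_0=2/c_0$. At most $L/y_0$ gaps between consecutive neutral bonds exceed $y_0$. So there are on average at least $c_0L/2$ pairs of neutral bonds $x,x+y$ with $2\le y\le y_0$.

For such a pair, perform the jump at $x+y$. The new configuration has probability at least $e^{-2}\mu(\eta)$. The jump at $x$ is still allowed, and $S_x$ has increased by at least $K(y_0)$. If $\epsilon<K(y_0)/2$, the resulting edge at $x$ has $S>\epsilon$. Each edge arises in this way from at most $y_0$ pairs. The left side of (17) is then at least $cL$, a contradiction.

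### 4.2 Absence of pinning

Suppose that $J^-(\rho,F_1)=0$ for some $0<\rho<1$ and $F_1>0$. By monotonicity we may take $F_1\le1$. We will show that the interface is then nearly flat and nearly in detailed balance, and that these two properties are incompatible with a positive field.

Put $F=F_1/2$, $N=\lfloor\rho L\rfloor$, $T=L^\alpha$ and $\Delta=(\log L)^2$. Start the process with field $F$ from the flat state.

**Flatness.** Letting $\ell\to\infty$ in (8) and using (9) gives $j_{L,N}(3F_1/4)\le CL^{-\alpha}$. Lemma 3 with $\theta=F_1/16$ then gives $\mathbb Ee^{\theta|\varphi_t(x)|}\le CL$ for $t\le T$. Hence, uniformly in $t\le T$,
$$
\mathbb E|\varphi_t(x)|\le C\log L,\qquad\mathbb P(\operatorname{osc}\varphi_t>\Delta)\to0, \tag{18}
$$
where $\operatorname{osc}=\max-\min$.

**Approximate detailed balance.** Let $\mu_t$ be the law of $\eta(t)$, and let $H(t)\ge0$ be its relative entropy with respect to the Gibbs measure proportional to $e^{-V}$. By (5), $H(0)\le Q(\varphi_0)+L\log2\le CL$. The master equation gives
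$$
\frac{dH}{dt}=-\sum_e(f^+_e-f^-_e)\log\frac{f_e^+}{f_e^-}+F\frac d{dt}\sum_{x\in\mathbb Z_L}\mathbb E\varphi_t(x).
$$
Integrate over $[0,T]$, using (18) and $(a-b)\log(a/b)\ge(\sqrt a-\sqrt b)^2$. For large $L$ there is a time $t\le T$ at which $\mu=\mu_t$ satisfies
$$
\sum_ed_e^2\le L^{1-\alpha/2},\qquad d_e:=\Big|\sqrt{f_e^+}-\sqrt{f_e^-}\Big| . \tag{19}
$$

**Low sites.** Put $r=\lfloor\log\Delta\rfloor$ and $\omega(y)=\epsilon\sqrt{r|y|}$, with $\epsilon>0$ small and fixed. Call $x$ *low* if $\varphi(y)\ge\varphi(x)-\omega(y-x)$ for all $y\in\mathbb Z$.

For any $x_0$, a minimizer of $\varphi(y)+\omega(y-x_0)$ is low, because $\omega$ is subadditive. If $\operatorname{osc}\varphi\le\Delta$ and $L$ is large, this minimizer lies within $\Delta^2$ of $x_0$. Such a configuration therefore has at least $L/(3\Delta^2)$ low sites.

**Filling a low site.** Fix a smooth even function $g$ with $g(0)=1$ and $g(z)=-\sqrt{|z|}$ for $|z|\ge1$. At a low site $x$ define
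$$
b(y)=\varphi(x)+\epsilon r\,g\big((y-x)/r\big).
$$
Then $b\le\varphi$ outside the box $|y-x|<r$. The slope of $b$ is $O(\epsilon)$, and $Ab=O(\epsilon)$ in the box. Choose $\epsilon$ so small that $\tilde b(y)=\lfloor b(y)-Ny/L\rfloor$ has increments in $\{0,-1\}$ and $F+\beta Ab\ge F/2$ in the box.

Replace $h$ by $\max(h,\tilde b)$ in the box, and repeat this change periodically. This gives a configuration $\eta^*$ with $\varphi^*=\varphi+w$. The function $w\ge0$ is 1-Lipschitz and $w(x)=\lfloor\epsilon r\rfloor$, so over one period
$$
\lfloor\epsilon r\rfloor^2\le\sum w\le r^2 .
$$

Let $\zeta$ be the periodic function equal to the rounding error $\tilde b(y)+Ny/L-b(y)\in(-1,0]$ in the box and to zero in the rest of the period. Then $\varphi^*-\zeta\ge b$ on $\mathbb Z$, with equality at the sites of the box where $w>0$. At those sites $A\varphi^*\ge Ab+A\zeta$.

Expanding the quadratic form and using $Q(w-\zeta)\ge0$ and $Q(\zeta)\le Cr$, we obtain
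$$
\begin{aligned}
Q(\varphi^*)-Q(\varphi)-F\sum w&=-\sum w\,(F+\beta A\varphi^*)-Q(w)\\
&\le-\frac F2\sum w+Q(\zeta)\le-cr^2 .
\end{aligned} \tag{20}
$$

**Contradiction.** We can pass from $\eta$ to $\eta^*$ by at most $r^2$ right jumps in the box. At each step, raise a site minimizing $h(y)+y/2$ among those still below their target. If $\operatorname{osc}\varphi\le\Delta$, then along this path
$$
|Ah|\le\sum_yK(y)\min(y,4\Delta)\le Cr .
$$
So all forward and backward rates on the path lie between $e^{-Cr}$ and $e^{Cr}$.

On an edge $e=(\eta_{i-1}\to\eta_i)$ of the path, with rates $c_e^\pm$,
$$
\sqrt{\mu(\eta_{i-1})}\le\sqrt{c_e^-/c_e^+}\,\sqrt{\mu(\eta_i)}+d_e/\sqrt{c_e^+}.
$$
The product of the ratios $c_e^-/c_e^+$ is the exponential of the left side of (20). Iterating and squaring gives
$$
\mu(\eta)\le2e^{-cr^2}\mu(\eta^*)+e^{Cr^3}\sum_{e\in\text{path}}d_e^2 .
$$
For fixed $x$, a given endpoint or edge arises from at most $4^r$ configurations $\eta$, since only $2r$ occupation numbers can change. Sum over all $\eta$ with $\operatorname{osc}\varphi\le\Delta$ and over their low sites, and divide by $L$. By (18) and (19),
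$$
\frac1{4\Delta^2}\le2\cdot4^re^{-cr^2}+e^{Cr^3}L^{-\alpha/2}.
$$
This fails for large $L$, because $r\sim\log\Delta=2\log\log L$. Hence $J^->0$ at every positive field.

Finally, $e^{-F/2}j_{L,N}(F)$ is nondecreasing by Lemma 1. Together with positivity and oddness, this shows that $J(\rho,\cdot)$ is strictly increasing. So (9) is strict.

### 4.3 Relaxation of the density

Let $u$ solve (10). We may assume $0<\bar\rho<1$. Fix $\epsilon>0$ and consider a time interval on which $\operatorname{osc}u(\cdot,t)\ge\epsilon$. At a spatial maximum, the Lipschitz bound gives
$$
Iu\le-4\int_{\mathbb T}(\max u-u)\,dx\le-4\epsilon^2 .
$$
Apply Lemma 6 of the Appendix with test functions depending only on time. On this interval $\max u$ grows at rate at most $J^+(\bar\rho,E-\beta\epsilon^2)$. Likewise, $\min u$ grows at rate at least $J^-(\bar\rho,E+\beta\epsilon^2)$.

The second rate exceeds the first by some $\gamma_\epsilon>0$. Since $\operatorname{osc}u\le1/2$ initially, $\operatorname{osc}u(\cdot,t)\le\epsilon$ for all $t\ge1/(2\gamma_\epsilon)$. This completes the proof of Theorem 3. ∎

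## 5 Conclusion

Non-local Eulerian hydrodynamics holds for the lattice log-gas at every positive temperature, with or without a driving field. Distant particles act through the force $\beta\pi\mathcal H\rho$, and the local response is the stationary current of the uniformly driven gas. At $\beta=2$ this response is explicit. At every other temperature it is strictly smaller for the same force, but it never vanishes at nonzero force and density in $(0,1)$.

Several questions remain open. One is the continuity of $J$ at nonzero fields for $\beta\ne2$. Another is its weak-field behaviour at low temperature and rational density, where our positivity argument does not give a linear lower bound. It would also be interesting to describe the arctic curves away from the free-fermion point.

## Appendix: Uniqueness for the hydrodynamic equation

We adapt the usual doubling of variables for non-local equations [15] to a current that may have jumps. The first lemma is a standard way of evaluating $I$ on the solution itself.

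**Lemma 6.** *Let a smooth function $\psi$ touch a viscosity solution $u$ locally from above at a point with $t>0$. Then $Iu\in[-\infty,\infty)$ is defined there, and*
$$
\partial_t\psi\le J^+(\bar\rho-\partial_x\psi,\;E+\beta q)\qquad\text{for every real }q>Iu .
$$
*The symmetric statement holds for touching from below.*

*Proof.* Call the point $(x_0,t_0)$. The second differences of $u$ there are at most $C\min(y^2,1)$, so $Iu$ is defined.

Take smooth $g_n$ with $u\le g_n\le u+n^{-2}$ near time $t_0$. Let $\chi_n$ be a smooth cutoff equal to $1$ for $|x-x_0|\le1/n$ and to $0$ for $|x-x_0|\ge2/n$. Then $f_n=\chi_n\psi+(1-\chi_n)g_n$ is a test function on a slab and agrees with $\psi$ near the point. Its second differences are at most $C\min(y^2,1)$, uniformly in $n$, and converge to those of $u$. Fatou's lemma gives $If_n<q$ for large $n$, and (11) gives the claim. ∎

**Lemma 7.** *Let $u,v$ be viscosity solutions and $t_1<t_2$. Assume that $J^+(\bar\rho,E)=J^-(\bar\rho,E)$, or that $u(\cdot,t)$ is nonconstant for every $t\in(t_1,t_2)$. Then*
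$$
\max_x(u-v)(x,t)\le\max_x(u-v)(x,t_1)\qquad\text{for }t\in[t_1,t_2].
$$

*Proof.* Suppose not. For small $\gamma>0$ and then small $\epsilon>0$, the function
$$
u(x,t)-v(y,s)-\frac\gamma{t_2-t}-\frac{(x-y)^2+(t-s)^2}{2\epsilon}
$$
attains its maximum over $x,y\in\mathbb R$, $t\in[t_1,t_2)$, $s\in[t_1,t_2+1]$ at interior times. At this point put $p=(x-y)/\epsilon$. Shifting $x$ and $y$ together shows that
$$
u(x+z,t)-u(x,t)\le v(y+z,s)-v(y,s)\qquad\text{for all }z. \tag{21}
$$
Hence $Iu(x,t)\le Iv(y,s)$. For all $q>Iu(x,t)$ and $q'<Iv(y,s)$, Lemma 6 gives
$$
\frac\gamma{(t_2-t)^2}\le J^+(\bar\rho-p,E+\beta q)-J^-(\bar\rho-p,E+\beta q'). \tag{22}
$$
If $Iu<Iv$, we can choose $q<q'$, and (22) contradicts (9).

Otherwise both integrals are finite and equal, so (21) is an equality for all $z$. Every simultaneous translate of $(x,y)$ is then a maximizer. Therefore
$$
u(x'+z,t)-u(x',t)\le pz+z^2/(2\epsilon)\qquad\text{for all }x',z .
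$$
Exchanging the two points shows that $u(\cdot,t)$ has derivative $p$ everywhere. By periodicity it is constant, so $p=0$ and $Iu=Iv=0$. This is excluded under the second assumption. Under the first, let $q\downarrow0$ and $q'\uparrow0$ in (22). By semicontinuity the right side tends to $J^+(\bar\rho,E)-J^-(\bar\rho,E)=0$, again a contradiction. ∎

**Proposition.** *Two viscosity solutions with the same initial data differ by a function of time only. They are equal if $J^+(\bar\rho,E)=J^-(\bar\rho,E)$.*

*Proof.* The second assertion follows directly from Lemma 7.

For the first, we show that a solution which is constant in $x$ at some time remains so. Otherwise there is an interval $(t_1,t_2)$ on which it is nonconstant, with $u(\cdot,t_1)$ constant. Lemma 7 with $v(x,t)=u(x+z,t)$ gives $u(x,t)\le u(x+z,t)$ for all $x,z$ on this interval, which is impossible.

Given two solutions, let $t_*\le\infty$ be the first time at which either is constant in $x$. By Lemma 7 they agree up to $t_*$. After $t_*$ both are constant in $x$. ∎

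## References

[1] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer (1999).

[2] S. R. S. Varadhan and H.-T. Yau, *Diffusive limit of lattice gas with mixing conditions*, Asian J. Math. **1**, 623 (1997).

[3] H. Spohn, *Bosonization, vicinal surfaces, and hydrodynamic fluctuation theory*, Phys. Rev. E **60**, 6411 (1999).

[4] V. Popkov, G. M. Schütz and D. Simon, *ASEP on a ring conditioned on enhanced flux*, J. Stat. Mech. P10007 (2010).

[5] A. Zahra, J. Dubail and G. M. Schütz, *Emergent hydrodynamics in an exclusion process with long-range interactions*, arXiv:2508.09879.

[6] Y. Offret, *From maximal entropy exclusion process to unitary Dyson Brownian motion and free unitary hydrodynamics*, arXiv:2603.03910.

[7] A. Zahra, J. Dubail and G. M. Schütz, *Exact results for the symmetric Dyson exclusion process*, arXiv:2607.28807.

[8] R. Chetrite and H. Touchette, *Nonequilibrium Markov processes conditioned on large deviations*, Ann. Henri Poincaré **16**, 2005 (2015).

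[9] J. Huang, *β-nonintersecting Poisson random walks: law of large numbers and central limit theorems*, Int. Math. Res. Not. (2021).

[10] N. Forcadel, C. Imbert and R. Monneau, *Homogenization of some particle systems with two-body interactions and of the dislocation dynamics*, Discrete Contin. Dyn. Syst. **23**, 785 (2009).

[11] R. Monneau and S. Patrizi, *Homogenization of the Peierls–Nabarro model for dislocation dynamics*, arXiv:1007.2915.

[12] C. Bertucci and V. Pesce, *A new approach for the unitary Dyson Brownian motion through the theory of viscosity solutions*, arXiv:2504.16551.

[13] F. Rezakhanlou, *Continuum limit for some growth models II*, Ann. Probab. **29**, 1329 (2001).

[14] G. Barles and P. E. Souganidis, *Convergence of approximation schemes for fully nonlinear second order equations*, Asymptotic Anal. **4**, 271 (1991).

[15] G. Barles and C. Imbert, *Second-order elliptic integro-differential equations: viscosity solutions' theory revisited*, Ann. Inst. H. Poincaré C **25**, 567 (2008).
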